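\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\AMD}{\mathsf{AMD}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Approximability of Automated Mechanism Design\\ with Partial Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing a minimum-cost deterministic mechanism for an agent who can imitate only certain other types.
Zhang, Cheng and Conitzer solved it when the revelation principle holds and all types rank the outcomes alike, and proved it $\NP$-hard with three outcomes when rankings differ.
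We show that under the revelation principle the problem has a constant-factor approximation for every fixed number $m$ of outcomes, with no assumption on preferences.
The factor is $\mu(m)=\Theta(3^{m/3})$, the largest product of positive integers that sum to $m$.
It is asymptotically optimal, including the leading constant, unless $\mathsf{P}=\NP$.
We then classify all preference domains.
Each domain has a combinatorial parameter $\kappa$ such that our algorithm achieves ratio $\kappa$, while ratios below $\kappa/2-1$ are $\NP$-hard.
The problem reduces to min-cut if all preferences are monotone along one line, in either direction, and has no approximation scheme otherwise.
Without the revelation principle, no nontrivial domain admits a constant ratio.
Finally, randomization that relies only on ordinal preferences reduces the cost by a factor of at most $2^m$, however many types there are.
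\end{abstract}

\section{Introduction}

A university places each applicant in one of a few tracks, an employer places each hire in one of a few roles, and an insurer places each customer in one of a few plans.
In each case a {\em principal} wants the category to fit the {\em type} of an {\em agent}, and only the agent knows that type.
The agent can misrepresent it, but within limits: he can leave a qualification off his application, and he cannot produce one that he lacks.
This is mechanism design with {\em partial verification}~\cite{GL}.
The task of {\em automated mechanism design}~\cite{CS} is to compute the best mechanism from a description of the types, their possible lies, their preferences, and the principal's costs.

Zhang, Cheng and Conitzer~\cite{ZCC} set out to find where this task becomes intractable.
They concentrated on deterministic mechanisms, which are often the only acceptable ones in such applications.
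They gave a min-cut algorithm for the case in which the {\em revelation principle} holds and every type has the same preferences.
They also showed that dropping either assumption makes the problem $\NP$-hard.

Agents, however, often disagree about which track, role or plan is best.
For such agents $\NP$-hardness says little about what can be achieved.
It leaves open whether one can come close to the optimal cost, and which kinds of disagreement cause the difficulty.
The linear program for randomized mechanisms does not help directly, since its value can be smaller than the deterministic optimum by an unbounded factor, even with two types~\cite[Example~1]{ZCC}.
Our question is therefore the following: for a given set of possible preferences, how close to the optimal deterministic mechanism can a polynomial-time algorithm get?

\subsection{Our Results and Techniques}

Let $n$ be the number of types and $m$ the number of outcomes.
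In classification problems $m$ is typically small and $n$ is large.
Costs are nonnegative and otherwise arbitrary.

\paragraph{A constant ratio for arbitrary preferences.}
Let $\mu(m)$ be the largest product of positive integers with sum $m$.
For $m=2,3,4,5,6$ it equals $2,3,4,6,9$.
When the revelation principle holds, we find in polynomial time a deterministic truthful mechanism whose cost is at most $\mu(m)$ times the optimum (Corollary~\ref{cor:poly}).
We know of no earlier guarantee for this problem that is independent of the number of types.
The ratio is essentially the right one: achieving $(1-2/m)(\mu(m)-1)-\varepsilon$ is $\NP$-hard (Theorem~\ref{thm:tight}).

\paragraph{A ratio for every preference domain.}
A {\em domain} $\D$ is a set of preferences that types may have.
We define its {\em conflict number} $\kappa(\D)$.
A single algorithm achieves ratio $\kappa(\D)$ on every domain (Theorem~\ref{thm:main}).
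On every domain, ratios below $\kappa(\D)/2-1$ are $\NP$-hard, and so are ratios below $\kappa(\D)/2$ under the Unique Games Conjecture (UGC); see Theorem~\ref{thm:domain-hard}.
Under the UGC, this determines the approximability of every domain to within a factor of two.
We do not close this last factor.

\paragraph{Exact vs.\ approximate optimization.}
We also determine which domains can be solved exactly (Theorem~\ref{thm:exact}).
They are those in which the outcomes can be placed on a line so that each type weakly prefers moving right, or weakly prefers moving left.
No other domain has a polynomial-time approximation scheme unless $\mathsf P=\NP$.

\paragraph{The role of the revelation principle.}
Without the revelation principle, no constant ratio is achievable on any nontrivial domain (Theorem~\ref{thm:no-rp}).
So the two sources of hardness in~\cite{ZCC} are of different kinds.
Disagreement about outcomes costs a constant factor, and failure of the revelation principle costs an unbounded one.

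\paragraph{Deterministic vs.\ randomized mechanisms.}
The unbounded gap in~\cite{ZCC} uses the agent's exact attitude toward risk.
We show that this is necessary.
If a randomized mechanism is truthful for all utility functions consistent with the types' rankings, then some deterministic truthful mechanism costs at most $2^m$ times as much.
The exponential dependence on $m$ cannot be removed (Theorem~\ref{thm:random}).

\paragraph{Techniques.}
We solve a linear program over menus, and convert its solution into a {\em deadline} at which each outcome is withdrawn from each type's menu.
At every moment before some menu becomes empty, the menus define a truthful mechanism, and the integral of its cost over time is at most the value of the program.
What remains is to show that menus last long enough.
An empty menu is explained by a tree of types with incompatible requirements, and a minimal such tree with $k$ leaves cannot empty a menu before time $1/k$.
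The same trees, used as gadgets, encode vertex cover in hypergraphs with edges of size $k$.
This is why one parameter controls both the algorithm and the hardness results.

\subsection{Further Related Work}

The closest work is~\cite{ZCC}, whose model we use.
Earlier computational work on partial verification mostly asks whether a given outcome function can be implemented, and when the revelation principle holds~\cite{APPV,KC15,KC16}.
Economists have studied the value of commitment and randomization when preferences depend on the type in a simple way or not at all~\cite{GR,Sher,HKP,BDL}.
Transitive verification has also recently been used to model AI agents that can withhold evidence but cannot fabricate it~\cite{Tian}.
For two outcomes without the revelation principle, hardness of approximating the principal's accuracy is known~\cite{HMPW,HMP}.
Theorem~\ref{thm:no-rp} is a simple counterpart for costs, included to complete the classification.

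Another related line of research concerns minimum-cost homomorphisms and constraint satisfaction.
There are dichotomies for exact optimization~\cite{GHRY,Tak}, and several classes are known to have constant-factor approximations~\cite{HMNR,DKM,DHL}.
Our proof of Theorem~\ref{thm:exact} follows the method of analyzing ordered pairs of values used in~\cite{Tak}.
Tree-shaped obstructions go back to Feder and Vardi~\cite{FV}.
We do not know how to derive our approximation ratios from this literature.

We borrow several other tools.
Describing mechanisms by menus is the taxation principle~\cite{Ham}.
Our deadlines are shortest derivations in the sense of Knuth~\cite{Knuth}, and we cut them at a common threshold as in region growing.
The numbers $\mu(m)$ are those of the Moon--Moser theorem~\cite{MM}.
Our hardness proofs start from results on hypergraph vertex cover~\cite{DGKR,KR,GSS}, and the loss caused by coloring vertices in Theorem~\ref{thm:tight} has the same form as a bound in~\cite{AHK}.

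\section{General Preference Domains}
\label{sec:general}

There is one agent, who reports a type and receives the outcome that the mechanism assigns to that report.
The principal's prior is absorbed into her costs, so she minimizes a sum over types.

\paragraph{Notation.}
Let $\Theta$ be the set of $n$ types and $\Out$ the set of $m$ outcomes.
A {\em preference} is a complete and transitive relation $\succeq$ on $\Out$; ties are allowed.
Its {\em upper contour sets} are the sets $\{o' : o'\succeq o\}$ for $o\in\Out$.
A {\em domain} $\D$ is a nonempty set of preferences.
Type $i$ has a preference $\succeq_i\in\D$, and the principal pays a rational cost $c_i(o)\ge0$ when it receives $o$.
Type $i$ can report type $j$ if and only if $(i,j)\in R$, where $R$ is reflexive.
For a distribution $y$ over $\Out$ we write $y(F)=\sum_{o\in F}y(o)$.

A deterministic mechanism $M:\Theta\to\Out$ is {\em truthful} if $M(i)\succeq_i M(j)$ for all $(i,j)\in R$.
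Its cost is then $c(M)=\sum_i c_i(M(i))$.
Transitivity of $R$ is the condition for the revelation principle~\cite{GL,KC16}.
When it holds, any mechanism $M$ with best responses $r_i$ can be replaced by the truthful mechanism $i\mapsto M(r_i)$, which has the same cost.
We write $\AMD(\D)$ for the problem of finding a minimum-cost deterministic truthful mechanism when $R$ is transitive, and $\OPT$ for that minimum.
Except in Theorem~\ref{thm:no-rp}, $R$ is transitive throughout.
In hardness statements, $\Out$ and $\D$ are fixed.

For nonempty $S\subseteq\Out$, let $b_i(S)$ be a cheapest outcome, under $c_i$, among the outcomes of $S$ that $i$ likes best.
A {\em menu system} is a family of nonempty sets $S_i\subseteq\Out$ with $S_j\subseteq S_i$ for all $(i,j)\in R$.
Every menu system gives a truthful mechanism $M(i)=b_i(S_i)$.
Conversely, a truthful $M$ gives a menu system $S_i=\{M(j):(i,j)\in R\}$ with $c_i(b_i(S_i))\le c_i(M(i))$.

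\subsection{Inapproximability without the Revelation Principle}

We first explain why we assume transitivity.

\begin{theorem}[No Constant Ratio without the Revelation Principle]
\label{thm:no-rp}
Suppose $\D$ contains a preference that is not indifferent among all outcomes.
If $R$ may be intransitive, then it is $\NP$-hard to approximate the minimum cost of a deterministic, possibly untruthful, mechanism within any constant factor.
\end{theorem}

All proofs for this section are in Appendix~\ref{app:general}.

\subsection{Aligned vs.\ General Preferences}

\begin{definition}[Aligned Domains]
A domain is {\em aligned} if the outcomes can be listed as $o_1,\dots,o_m$ so that every preference in it satisfies either $o_m\succeq\dots\succeq o_1$ or $o_1\succeq\dots\succeq o_m$.
\end{definition}

\begin{theorem}[Dichotomy for Exact Optimization]
\label{thm:exact}
If $\D$ is aligned, then $\AMD(\D)$ can be solved by one min-cut computation.
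Otherwise there is an $\eta>0$ such that approximating it within $1+\eta$ is $\NP$-hard.
\end{theorem}

Thus exact optimization extends only slightly beyond identical preferences, and we turn to approximation.

\subsection{The Conflict Number of a Domain}

Suppose the principal wants to keep each type away from certain outcomes.
The next definition measures how many separate requirements of this kind can be needed to make that impossible.

\begin{definition}[Conflict Number]
A {\em $\D$-tree} is a finite rooted tree in which each node $v$ has a preference $\succeq_v\in\D$ and a set $F_v\subseteq\Out$ of {\em forbidden} outcomes.
We regard the nodes as types, each of which can report itself and its ancestors.
The tree is {\em feasible} if some truthful mechanism has $M(v)\notin F_v$ for all $v$.

A {\em leaf} is a node with no children, and {\em releasing} it means replacing its forbidden set by $\emptyset$.
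A tree is {\em critical} if it is infeasible, but releasing any one leaf makes it feasible.
The {\em conflict number} $\kappa(\D)$ is the largest number of leaves of a critical $\D$-tree.
\end{definition}

A single node with $F_v=\Out$ is critical, so $\kappa(\D)\ge1$.
Theorem~\ref{thm:mu} will show that $\kappa(\D)$ is finite.

\begin{example}[A Critical Tree]
Let $\Out=\{z,a,b\}$.
The root forbids nothing and has two children.
One ranks $z\succ a\succ b$ and forbids $a$; the other ranks $z\succ b\succ a$ and forbids $b$.
Each of them has one child, a leaf that ranks $z$ first and forbids $z$.
The leaves prevent their ancestors from receiving $z$.
The two middle nodes then prevent the root from receiving $a$ or $b$, so the tree is infeasible.
If a leaf is released, it and its parent can both receive $z$, which frees an outcome for the root.
So the tree is critical.
\end{example}

\subsection{Finding Approximately Optimal Deterministic Mechanisms}

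Our relaxation chooses a distribution $p_i$ over nonempty menus for each type.
For each $(i,j)\in R$, it requires a coupling of $p_i$ and $p_j$ under which the menu of $j$ is contained in that of $i$:
\begin{equation}
\label{eq:lp}
\begin{aligned}
\min\quad & \sum_{i}\sum_{S} p_i(S)\,c_i(b_i(S))\\
\text{s.t.}\quad & \sum_{S'\subseteq S} q_{ij}(S,S')=p_i(S),\quad \sum_{S\supseteq S'} q_{ij}(S,S')=p_j(S') && \text{for all }(i,j)\in R,\\
& \sum_S p_i(S)=1\ \text{ for all } i,\qquad p,q\ge0.
\end{aligned}
\end{equation}
Here $S$ and $S'$ range over nonempty subsets of $\Out$.
Menu systems give feasible solutions, so the value is at most $\OPT$.

Let $y_i$ be the distribution of $b_i(S)$ when $S$ is drawn from $p_i$.
We treat $y_i(o)$ as an amount of time for which the principal can afford to give $o$ to $i$.
Consider an upper contour set $U$ of type $i$ and a subset $F\subseteq U$.
Once all of $U\setminus F$ has left the menu of $i$, the principal can keep offering $U$ for $y_i(F)$ more units of time.
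After that she withdraws $U$ from $i$ and from every type that $i$ can report.
This suggests the recurrence
\begin{equation}
\label{eq:deadline}
d_j(o)=\min_{i,U,F}\Big(y_i(F)+\max_{o'\in U\setminus F}d_i(o')\Big).
\end{equation}
The minimum is over all $i$ with $(i,j)\in R$, all upper contour sets $U$ of $\succeq_i$ that contain $o$, and all $F\subseteq U$.
A maximum over the empty set is $0$.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{Types $\Theta$, outcomes $\Out$, preferences, costs, and a transitive relation $R$.}
\KwOut{A deterministic truthful mechanism.}
Solve \eqref{eq:lp}, and let $y_i(o)=\sum_{S:\,b_i(S)=o}p_i(S)$\;
Set all $d_j(o)$ to $\infty$, and update them simultaneously by \eqref{eq:deadline}, $nm$ times\;
Let $\tau=\min_j\max_o d_j(o)$\;
For $0\le t<\tau$, define $S_i(t)=\{o: d_i(o)>t\}$ and $M_t(i)=b_i(S_i(t))$\;
\Return the cheapest $M_t$ among those where $t<\tau$ is $0$ or one of the $d_j(o)$\;
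\caption{Rounding by deadlines.}
\label{alg:main}
\end{algorithm}

\begin{theorem}[Approximation for Every Domain]
\label{thm:main}
On every instance of $\AMD(\D)$, Algorithm~\ref{alg:main} returns a deterministic truthful mechanism of cost at most $\kappa(\D)\cdot\OPT$.
Its running time is $2^{O(m)}$ times a polynomial in the input size.
\end{theorem}

The algorithm does not need to know $\kappa(\D)$.
If all types have the same preference, then $\kappa(\D)=1$ (see Appendix~\ref{app:unrestricted}), so the algorithm is exact in the setting of~\cite{ZCC}.
One may also subtract $\min_o c_i(o)$ from each $c_i$ beforehand.
The guarantee then applies to the extra cost caused by the incentive constraints.

\subsection{Hardness for Every Domain}

\begin{theorem}[Hardness in Terms of the Conflict Number]
\label{thm:domain-hard}
Let $\kappa=\kappa(\D)$ and $\varepsilon>0$.
If $\kappa\ge4$, it is $\NP$-hard to approximate $\AMD(\D)$ within $\kappa/2-1+1/(2\kappa)-\varepsilon$.
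If $\kappa\ge3$ and the UGC holds, it is $\NP$-hard to approximate it within $\kappa/2-\varepsilon$.
\end{theorem}

\section{Specializing to Unrestricted Preferences}
\label{sec:unrestricted}

We now compute the largest possible conflict number, and remove the factor of two for the domain that attains it.
Proofs are in Appendix~\ref{app:unrestricted}.
Set $\mu(0)=1$, so that $\mu(k)=\max_{1\le r\le k} r\,\mu(k-r)$.
For $m\ge2$, an optimal product can be formed from twos and threes.
Thus $\mu(m)$ equals $3^{m/3}$, $4\cdot3^{(m-4)/3}$ or $2\cdot3^{(m-2)/3}$ when $m\equiv0$, $1$ or $2\pmod 3$, respectively.

\subsection{The Optimal Ratio}

\begin{theorem}[The Largest Conflict Number]
\label{thm:mu}
Every domain on $m$ outcomes has $\kappa(\D)\le\mu(m)$.
Equality holds for the domain of all strict preferences.
There is a domain of just two strict single-peaked preferences with $\kappa(\D)\ge2^{\lfloor m/2\rfloor}$, for every $m\ge2$.
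\end{theorem}

Here a strict preference is single-peaked if its upper contour sets are intervals of a fixed ordering of $\Out$.
By Theorem~\ref{thm:domain-hard}, neither this restriction nor a small number of distinct preferences removes the exponential dependence on $m$.

\begin{corollary}
\label{cor:poly}
For arbitrary preferences and transitive $R$, a deterministic truthful mechanism of cost at most $\min\{\mu(m),n\}\cdot\OPT$ can be found in polynomial time, even when $m$ is part of the input.
\end{corollary}

\begin{theorem}[Asymptotically Matching Hardness]
\label{thm:tight}
Let $\D$ contain all strict preferences on $m\ge3$ outcomes, and let $\varepsilon>0$.
It is $\NP$-hard to approximate $\AMD(\D)$ within $(1-2/m)(\mu(m)-1)-\varepsilon$.
Under the UGC, the same holds for the ratio $\max\{\mu(m-1),\,(1-2/m)\mu(m)\}-\varepsilon$.
\end{theorem}

So, unless $\mathsf P=\NP$, the best ratio achievable in polynomial time is $(1-O(1/m))\,\mu(m)$.

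\subsection{Deterministic vs.\ Randomized Mechanisms}

A randomized mechanism assigns a distribution $y_i$ over $\Out$ to each report $i$.
It is {\em ordinally truthful} if $y_i(U)\ge y_j(U)$ for all $(i,j)\in R$ and all upper contour sets $U$ of $\succeq_i$.
Equivalently, truthful reporting maximizes expected utility for every utility function that represents $\succeq_i$.
Its cost is $c(y)=\sum_{i,o}y_i(o)c_i(o)$.

\begin{theorem}[The Value of Ordinal Randomization]
\label{thm:random}
If $R$ is transitive, then $\OPT\le2^m c(y)$ for every ordinally truthful $y$.
For $m\ge3$, the factor $2^m$ cannot be replaced by any number below $\mu(m-1)$.
\end{theorem}

\appendix

\section{Omitted Proofs in Section~\ref{sec:general}}
\label{app:general}

A vertex cover of a hypergraph is a set of vertices meeting every edge, and an independent set is one containing no edge.
We use three published results.

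\begin{fact}[\cite{DGKR,KR}]
\label{fact:vc}
Fix $k\ge3$ and $\delta>0$.
Given a hypergraph with edges of size at most $k$ and nonnegative vertex weights summing to $1$, it is $\NP$-hard to distinguish the following two cases:
(i) some vertex cover has weight at most $1/(k-1)+\delta$;
(ii) every independent set has weight at most $\delta$.
Under the UGC, this holds for all $k\ge2$ with $1/k+\delta$ in (i).
\end{fact}

\begin{fact}[\cite{GSS}]
\label{fact:partite}
Consider minimum-weight vertex cover in $k$-uniform $k$-partite hypergraphs with the partition given, and let $\varepsilon>0$.
For $k\ge4$ it is $\NP$-hard to approximate within $k/2-1+1/(2k)-\varepsilon$.
Under the UGC, for $k\ge3$ it is $\NP$-hard to approximate within $k/2-\varepsilon$.
\end{fact}

\begin{fact}[\cite{Has}]
\label{fact:cut}
For every $\varepsilon>0$, it is $\NP$-hard to find a cut in a graph of size at least $16/17+\varepsilon$ times the maximum.
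\end{fact}

\subsection{Proofs of Theorems~\ref{thm:no-rp} and~\ref{thm:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:no-rp}]
Give all types the same nontrivial preference, and let $U\ne\Out$ be its set of favorite outcomes.
Take a hypergraph with vertex weights $w$, and let $Z=1+\sum_v w_v$.
Create the following types, with all unspecified costs equal to zero.
\begin{itemize}
\item Each vertex $v$ can report only itself, and costs $w_v$ on $U$.
\item Each edge $e$ can report itself and its vertices, and costs $Z$ outside $U$.
\item For each edge $e$, a type $g_e$ can report itself and $e$, and costs $Z$ on $U$.
\end{itemize}
Suppose a mechanism costs less than $Z$.
Then $M(e)\notin U$, because of $g_e$.
So $e$ must obtain an outcome in $U$ by reporting one of its vertices.
The vertices assigned to $U$ therefore form a cover, whose weight is the cost of the mechanism.
Conversely, assigning exactly the vertices of a cover to $U$ gives a mechanism whose cost is the weight of that cover.
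Now apply Fact~\ref{fact:vc} with $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
{\em Aligned domains.}
We adapt the network of~\cite{ZCC}.
Identify $o_k$ with $k$.
Create vertices $(i,k)$ for $k\in\{1,\dots,m+1\}$, where all $(i,1)$ are identified with the source and all $(i,m+1)$ with the sink.
Add an edge $(i,k)\to(i,k+1)$ of capacity $c_i(k)$, and a reverse edge of infinite capacity.
Finite cuts now correspond to mechanisms, with $(i,k)$ on the source side if and only if $M(i)\ge k$, and the capacity equals the cost.

Let $(i,j)\in R$.
If $i$ weakly prefers higher outcomes, then $M(i)\succeq_i M(j)$ says that $M(j)\ge k$ implies $M(i)\ge k$, for each $k$ with $k\succ_i k-1$.
Add infinite edges $(j,k)\to(i,k)$ for these $k$.
If $i$ weakly prefers lower outcomes, it says that $M(i)\ge k$ implies $M(j)\ge k$, for each $k$ with $k-1\succ_i k$.
Add infinite edges $(i,k)\to(j,k)$ for these $k$.
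The finite cuts are now exactly the truthful mechanisms.

{\em A graph on pairs.}
Form a graph on the ordered pairs of distinct outcomes.
Join $(a,b)$ and $(a',b')$ if some upper contour set of a preference in $\D$ contains one of $\{a,a'\}$ and $\{b,b'\}$ and is disjoint from the other.
Reversing all pairs is an automorphism of this graph.
We claim that if no pair is connected to its reverse, then $\D$ is aligned.

In that case the components come in mirror couples; call one member of each couple positive.
Let $P\in\D$ be nontrivial, with a utility function $u_P$, a best outcome $h$ and a worst outcome $\ell$.
Every pair $(a,b)$ with $u_P(a)>u_P(b)$ is joined to $(h,\ell)$, using the upper contour set of $a$.
So these pairs lie in one component.
Put $\sigma_P=1$ if that component is positive and $\sigma_P=-1$ otherwise.
Then $\sigma_Pu_P(a)>\sigma_Pu_P(b)$ implies that $(a,b)$ lies in a positive component.
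Hence no two of the functions $\sigma_Pu_P$ strictly disagree on a pair.
Sorting $\Out$ by their sum makes each of them nondecreasing, which proves the claim.

{\em Hardness.}
If $\D$ is not aligned, there is thus a path $(a_0,b_0),\dots,(a_L,b_L)$ from some $(a,b)$ to $(b,a)$.
Let the upper contour set $U_\ell$ of the preference $P_\ell$ witness its $\ell$-th edge.
Given a graph $G=(V,E)$, create a type for each vertex, restricted to $\{a,b\}$.
For each edge $vv'$, put $x_0=v$ and $x_L=v'$, and create types $x_1,\dots,x_{L-1}$, with $x_\ell$ restricted to $\{a_\ell,b_\ell\}$.
Restrictions are enforced by a cost of $10(2L+1)|E|$ on all other outcomes.
These types can report only themselves, and their preferences are arbitrary.

For each edge of $G$ and each $\ell\in\{1,\dots,L\}$, also create a type $z_\ell$ with preference $P_\ell$.
It can report itself, $x_{\ell-1}$ and $x_\ell$, and costs $2$ on $U_\ell$ and $0$ elsewhere.
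Add $1$ to the costs of $x_{\ell-1}$ and $x_\ell$ on outcomes outside $U_\ell$.
The relation $R$ is transitive.

Type $z_\ell$ must receive an outcome in $U_\ell$ if $x_{\ell-1}$ or $x_\ell$ does.
Otherwise it can receive its best outcome outside $U_\ell$.
So the least possible cost of step $\ell$ is $3$ if exactly one of $x_{\ell-1},x_\ell$ is in $U_\ell$, and $2$ otherwise.
Writing $\xi_\ell$ for the indicator of $M(x_\ell)=a_\ell$, this cost is $2+|\xi_{\ell-1}-\xi_\ell|$.
We have $\xi_0=\xi_L$ exactly when $v$ and $v'$ receive different outcomes.
Given the outcomes of the vertices, an edge therefore has minimum cost $2L$ if it is cut and $2L+1$ if not.

It follows that $\OPT=(2L+1)|E|-\mathrm{maxcut}(G)$.
Since $\mathrm{maxcut}(G)\ge|E|/2$, a $(1+\eta)$-approximation with $\eta\le1$ yields a cut of size at least $(1-2\eta(2L+1))\,\mathrm{maxcut}(G)$.
As $L$ depends only on $\D$, Fact~\ref{fact:cut} completes the proof.
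\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For each node $v$ of a $\D$-tree, define the following sets, from the leaves toward the root:
\[
B_v=\bigcup_{u\text{ child of }v}E_u,\qquad
U_v=\{o:\text{every } o'\succeq_v o\text{ lies in }F_v\cup B_v\},\qquad
E_v=B_v\cup U_v.
\]
The set $U_v$ is empty or is the largest upper contour set of $\succeq_v$ contained in $F_v\cup B_v$.
Shrinking forbidden sets can only shrink $B_v$, $U_v$ and $E_v$.

\begin{lemma}
\label{lem:elim}
A $\D$-tree is infeasible if and only if $E_{\mathrm{root}}=\Out$.
\end{lemma}

\begin{proof}
Suppose $M$ is truthful and avoids the forbidden sets.
Let $S_v$ be the set of outcomes given to $v$ and its ancestors.
We show $S_v\cap E_v=\emptyset$ by induction from the leaves.
Since $S_v\subseteq S_u$ for each child $u$, the set $S_v$ avoids $B_v$.
In particular $M(v)\notin F_v\cup B_v$.
Every $o\in S_v$ has $M(v)\succeq_v o$, so $o\notin U_v$.
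Thus $E_{\mathrm{root}}\ne\Out$.

Conversely, suppose $E_{\mathrm{root}}\ne\Out$.
The sets $\Out\setminus E_v$ form a menu system.
Let $o$ be a favorite outcome of $v$ in its menu.
As $o\notin U_v$, some $o'\succeq_v o$ lies outside $F_v\cup B_v$.
Then $o'\notin U_v$, so $o'$ is also a favorite in the menu, and it is not forbidden.
Giving each $v$ such an outcome shows feasibility.
\end{proof}

The next two lemmas concern Lines~2--4 of Algorithm~\ref{alg:main}, and hold for arbitrary distributions $y_i$.
Write $c(y)=\sum_{i,o}y_i(o)c_i(o)$.

An {\em embedded tree} is a $\D$-tree with a map $v\mapsto i(v)\in\Theta$, not necessarily injective, satisfying two conditions.
Node $v$ has the preference of $i(v)$, and $(i(u),i(v))\in R$ whenever $u$ is a child of $v$.
The {\em weight} of node $v$ is $y_{i(v)}(F_v)$.
The {\em height} of the tree is the largest total weight of a path from the root to a leaf.

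\begin{lemma}
\label{lem:deadline}
The deadlines computed in Line~2 are finite and satisfy \eqref{eq:deadline}.
There is an infeasible embedded tree of height at most $\tau$ whose root forbids nothing.
\end{lemma}

\begin{proof}
A {\em derivation} for $(j,o)$ consists of a triple $(i,U,F)$ allowed in \eqref{eq:deadline}, together with a derivation for $(i,o')$ for each $o'\in U\setminus F$.
Its value is $y_i(F)$ plus the largest value of these subderivations.
Taking $i=j$ and $F=U=\Out$ shows that derivations exist.

After $k$ updates, $d_j(o)$ is the least value of a derivation of depth at most $k$.
If a derivation contains a proper subderivation for the same pair, replacing the former by the latter increases no value.
So the least value over all derivations is attained with no pair repeated along a path, and hence with depth at most $nm$.
These least values satisfy \eqref{eq:deadline}.

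A derivation for $(j,o)$ gives an embedded tree.
Its root has type $i$ and forbidden set $F$, and its subtrees come from the subderivations.
The height of this tree is the value of the derivation.
By induction $U\setminus F\subseteq B_{\mathrm{root}}$, so $o\in U\subseteq E_{\mathrm{root}}$.

Choose $j$ with $d_j(o)\le\tau$ for all $o$.
Attach optimal trees for all pairs $(j,o)$ below a new root of type $j$ that forbids nothing.
The result is an embedded tree of height at most $\tau$, and it is infeasible by Lemma~\ref{lem:elim}.
\end{proof}

\begin{lemma}
\label{lem:integral}
Each $M_t$ with $0\le t<\tau$ is truthful, and $\int_0^\tau c(M_t)\,dt\le c(y)$.
\end{lemma}

\begin{proof}
Let $(i,j)\in R$.
By transitivity, every triple allowed in \eqref{eq:deadline} for $(i,o)$ is also allowed for $(j,o)$.
Hence $d_j(o)\le d_i(o)$, and so $S_j(t)\subseteq S_i(t)$.
The menus are nonempty for $t<\tau$, so they form a menu system and $M_t$ is truthful.

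Fix a type $i$, a number $\gamma\ge0$, and an indifference class $X$ of $\succeq_i$.
Let $U$ be the upper contour set whose lowest class is $X$.
Put
\[
F=\{o\in X:c_i(o)>\gamma\},\qquad s=\max_{o'\in U\setminus F}d_i(o').
\]
Suppose $M_t(i)\in F$.
Each outcome in $U\setminus F$ is either strictly preferred to $M_t(i)$, or tied with it and cheaper.
By the definition of $b_i$, none of them is in $S_i(t)$, so $t\ge s$.
Also $t<d_i(M_t(i))\le s+y_i(F)$, by \eqref{eq:deadline} with $j=i$.
Thus the set of times at which $M_t(i)\in F$ has measure at most $y_i(F)$.

Summing over $X$, the set of times at which $c_i(M_t(i))>\gamma$ has measure at most $y_i(\{o:c_i(o)>\gamma\})$.
Integrate over $\gamma$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y$ come from \eqref{eq:lp}, so $c(y)\le\OPT$.
We show that $\tau\ge1/\kappa(\D)$.

Start with the tree of Lemma~\ref{lem:deadline}.
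While some leaf can be released without making the tree feasible, delete that leaf.
Such a leaf is not the root, since a single released node is feasible.
Deleting it preserves infeasibility, because a released leaf can always be given its favorite outcome and no other node can report it.
We end with a critical embedded tree $T$ of height at most $\tau$.
Every node lies on a path from the root to one of at most $\kappa(\D)$ leaves, so the total weight of $T$ is at most $\kappa(\D)\,\tau$.

We now bound this weight from below.
Draw a menu for the root from $p_{i(\mathrm{root})}$.
Proceeding toward the leaves, draw a menu for each child $u$ of $v$ from the coupling $q_{i(u)i(v)}$, conditioned on the menu of $v$.
The menu $S_v$ of each node has distribution $p_{i(v)}$, and the menus form a menu system on $T$.
So $v\mapsto b_{i(v)}(S_v)$ is always a truthful mechanism on $T$.
Since $T$ is infeasible, some node always receives a forbidden outcome.
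The union bound gives
\[
1\le\sum_{v\in T}y_{i(v)}(F_v)\le\kappa(\D)\,\tau .
\]

By Lemma~\ref{lem:integral}, some $M_t$ costs at most $c(y)/\tau\le\kappa(\D)\cdot\OPT$.
The mechanism $M_t$ changes only at deadlines, so Line~5 considers every such mechanism.

Finally, \eqref{eq:lp} has $O(n^23^m)$ variables and constraints, and each evaluation of \eqref{eq:deadline} involves at most $nm2^m$ triples.
Each deadline is a sum of at most $nm^2$ entries of $y$.
This gives the stated running time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:domain-hard}}

We will use the following construction three times.
Let $V$ be a set of {\em shared types}.
Each $v\in V$ has a preference in $\D$, a forbidden set $F_v\ne\Out$, and a weight $w_v\ge0$.
Take a collection of disjoint critical trees, each with at least two nodes.
Suppose each leaf is {\em attached} to a shared type with the same preference and forbidden set.

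The {\em glued instance} has as its types $V$ and all non-leaf nodes.
A non-leaf node can report itself and its ancestors.
A shared type can report itself and the ancestors of every leaf attached to it.
This relation is transitive.
A shared type $v$ costs $w_v$ on $F_v$, a non-leaf node costs $Z=1+\sum_v w_v$ on its forbidden set, and all other costs are zero.
Call $C\subseteq V$ a {\em cover} if every tree has a leaf attached to a member of $C$.

\begin{lemma}
\label{lem:glue}
Every cover yields a truthful mechanism for the glued instance whose cost is at most the weight of the cover.
From every truthful mechanism one can efficiently find a cover whose weight is at most the cost of the mechanism.
\end{lemma}

\begin{proof}
Let $C$ be a cover.
In each tree, release a leaf attached to a member of $C$, and take a mechanism showing that the resulting tree is feasible.
Use it on the non-leaf nodes.
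Give each $v\in C$ its favorite outcome, and each $v\in V\setminus C$ its favorite outcome outside $F_v$.
Each shared type does at least as well as every leaf attached to it, and no other type can report a shared type.
So the mechanism is truthful, and it costs at most the weight of $C$.

Conversely, let $M$ be truthful.
If $c(M)\ge Z$, take $C=V$.
Otherwise no non-leaf node receives a forbidden outcome, and we take $C=\{v\in V:M(v)\in F_v\}$.
Giving each leaf the outcome of its shared type defines a truthful mechanism on each tree.
Each tree is infeasible, so one of its leaves is attached to a member of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain-hard}]
Fix a critical tree $T$ with leaves $\ell_1,\dots,\ell_\kappa$.
No leaf forbids all outcomes, since $T$ would then remain infeasible after a different leaf is released.
Take a weighted $\kappa$-uniform $\kappa$-partite hypergraph.
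Make each vertex in part $s$ a shared type with the preference and forbidden set of $\ell_s$.
For each edge, take a copy of $T$ and attach $\ell_s$ to the vertex of that edge in part $s$.
Covers are exactly vertex covers, so Lemma~\ref{lem:glue} and Fact~\ref{fact:partite} give the theorem.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:unrestricted}}
\label{app:unrestricted}

The following observation is the source of the function $\mu$.

\begin{lemma}
\label{lem:cover}
Let $v$ be a node of a $\D$-tree with $|B_v|=k\ge1$.
There are proper descendants $u_1,\dots,u_r$ of $v$, with $1\le r\le k$, such that $B_v=\bigcup_s E_{u_s}$ and $|B_{u_s}|\le k-r$ for each $s$.
\end{lemma}

\begin{proof}
For each $o\in B_v$, a deepest descendant $u$ with $o\in E_u$ has $o\notin B_u$.
So $B_v$ is the union of the sets $E_u$ over the proper descendants with $B_u\ne E_u$.
Choose an inclusion-minimal family $u_1,\dots,u_r$ of these descendants whose sets cover $B_v$.
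Each $E_{u_s}$ contains an outcome that lies in none of the others.
Hence $r\le k$ and $|E_{u_s}|\le k-(r-1)$.
Finally, $B_{u_s}$ is a proper subset of $E_{u_s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
{\em Upper bound.}
We claim that each node $v$ has a set $\Lambda_v$ of at most $\mu(|B_v|)$ leaves in its subtree such that releasing all other leaves does not change $E_v$.
We use induction from the leaves.

If $v$ is a leaf, take $\Lambda_v=\{v\}$.
If $v$ is not a leaf and $B_v=\emptyset$, any one leaf will do, since $B_v$ stays empty.
Otherwise apply Lemma~\ref{lem:cover} and put $\Lambda_v=\bigcup_s\Lambda_{u_s}$.
By monotonicity, releasing the leaves outside $\Lambda_v$ preserves every $E_{u_s}$, and hence $B_v$ and $E_v$.
As $\mu$ is nondecreasing, $|\Lambda_v|\le r\,\mu(k-r)\le\mu(k)$.
This proves the claim.

By Lemma~\ref{lem:elim}, every leaf of a critical tree belongs to $\Lambda_{\mathrm{root}}$.
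So $\kappa(\D)\le\mu(m)$.
If $\D$ has a single preference, then each $E_u$ is empty or an upper contour set.
These sets are nested, so $r=1$ at every step and $\kappa(\D)=1$.

{\em Lower bound.}
Let $\Out_1,\dots,\Out_L$ be a partition of $\Out$ into nonempty blocks.
Write $A_\ell=\Out_1\cup\dots\cup\Out_\ell$, with $A_0=\emptyset$.
Build a tree whose root is at level $L+1$ and forbids nothing.
For $1\le\ell\le L$, each node at level $\ell+1$ has one child at level $\ell$ for each $o\in\Out_\ell$.
This child is labeled $o$, forbids $\{o\}$, and has a strict preference that ranks the outcomes of $A_{\ell-1}$ first and $o$ next.
The tree has $\prod_\ell|\Out_\ell|$ leaves.

By induction, a node $v$ at level $\ell\le L$ with label $o$ has $B_v=A_{\ell-1}$ and $E_v=A_{\ell-1}\cup\{o\}$.
So $E_{\mathrm{root}}=\Out$, and the tree is infeasible.

Now release a leaf $v_1$.
Let $v_1,\dots,v_{L+1}$ be its path to the root, with labels $o_1,\dots,o_L$.
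Then $o_1\notin E_{v_1}$.
Suppose $o_\ell\notin E_{v_\ell}$.
No sibling of $v_\ell$ has $o_\ell$ in its set $E$, so $o_\ell\notin B_{v_{\ell+1}}$.
If $\ell<L$, the node $v_{\ell+1}$ prefers $o_\ell$ to $o_{\ell+1}$ and does not forbid $o_\ell$.
So $o_{\ell+1}\notin U_{v_{\ell+1}}$.
Since $B_{v_{\ell+1}}\subseteq A_\ell$, we get $o_{\ell+1}\notin E_{v_{\ell+1}}$.
If $\ell=L$, we get $o_L\notin B_{\mathrm{root}}=E_{\mathrm{root}}$.
Hence the tree is critical.
Choosing the block sizes optimally gives $\mu(m)$ leaves.

For the last statement, place the outcomes on a line.
Let $\Out_1$ consist of the central one or two outcomes.
Let each later block consist of the next outcome on the left and the next on the right.
Consider the two strict preferences that rank the blocks in order, one always putting the left outcome first and the other the right.
Both are single-peaked, and they suffice to build the tree.
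It has $2^{\lfloor m/2\rfloor}$ leaves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
If $\mu(m)<n$, then $m=O(\log n)$, and Algorithm~\ref{alg:main} runs in polynomial time.
It therefore suffices to give a polynomial-time $n$-approximation.

For each number $\gamma$ that occurs as a cost, start with $S_i=\Out$ for all $i$.
While all menus are nonempty and some $i$ has $c_i(b_i(S_i))>\gamma$, remove the favorite outcomes of $i$ in $S_i$ from the menus of all types that $i$ can report, including $i$.
By transitivity the menus stay nested.
If none becomes empty, we obtain a truthful mechanism of cost at most $n\gamma$.
Return the best mechanism found.

Let $M^*$ be optimal, with menu system $S_i^*=\{M^*(j):(i,j)\in R\}$.
Consider the run with $\gamma=\max_i c_i(M^*(i))\le\OPT$.
We check that $S_j^*\subseteq S_j$ holds throughout, for all $j$.
Suppose $i$ triggers a removal.
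If $S_i^*$ contained a removed outcome, then $M^*(i)$ would be a favorite of $i$ in $S_i$, and would cost more than $\gamma$.
So $S_i^*$ avoids the removed outcomes, as does $S_j^*\subseteq S_i^*$ for each $(i,j)\in R$.
This run therefore succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix $r\in\{1,2,3\}$ and put $k=r\,\mu(m-r)$.
For every $r$-element set $A\subseteq\Out$, the proof of Theorem~\ref{thm:mu} gives a critical tree $T_A$ with $\Out_1=A$ and $k$ leaves.
Each leaf has a label $a\in A$ and forbids $\{a\}$.
We may give it a fixed strict preference $P_a$ that ranks $a$ first.

Take a weighted hypergraph as in Fact~\ref{fact:vc}.
Write each edge as a $k$-tuple, repeating vertices if necessary.
For each vertex $v$ and each $a\in\Out$, create a shared type $(v,a)$ with preference $P_a$, forbidden set $\{a\}$ and weight $w_v$.
For each edge $(v_1,\dots,v_k)$ and each $r$-element set $A$, take a copy of $T_A$.
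Attach its $s$-th leaf, whose label is $a$, to $(v_s,a)$.
By Lemma~\ref{lem:glue}, the optimum of the glued instance is the least weight of a cover.

In case (i) of Fact~\ref{fact:vc}, all $m$ copies of the vertices in a vertex cover form a cover.
So $\OPT\le m(1/(k-1)+\delta)$.

In case (ii), let $C$ be a cover and put $I_a=\{v:(v,a)\notin C\}$.
For every $r$-element set $A$, the set $\bigcap_{a\in A}I_a$ is independent, since an edge inside it would leave a copy of $T_A$ uncovered.
Thus the vertices that lie in at least $r$ of the sets $I_a$ have total weight at most $\binom mr\delta$.
Every other vertex has at least $m-r+1$ copies in $C$.
So $\OPT\ge(m-r+1)(1-\binom mr\delta)$.

Letting $\delta\to0$ gives $\NP$-hardness for every ratio below $(1-\frac{r-1}{m})(k-1)$, provided $k\ge3$.
Under the UGC we get every ratio below $(1-\frac{r-1}{m})k$, provided $k\ge2$.
Some $r\in\{2,3\}$ has $k=\mu(m)\ge3$, and $r=1$ has $k=\mu(m-1)\ge2$.
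These choices give the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Run Lines~2--5 of Algorithm~\ref{alg:main} on $y$.
By Lemma~\ref{lem:integral}, it suffices to show that $\tau\ge2^{-m}$.
Take the tree of Lemma~\ref{lem:deadline}.
Let $h_v$ be the height of the subtree at $v$.
Let $h'_v$ be the largest height of a child's subtree, or $0$ at a leaf, so that $h_v=h'_v+y_{i(v)}(F_v)$.
We show by induction from the leaves that, for every $j$ with $(i(v),j)\in R$,
\[
y_j(B_v)\le2^{|B_v|}h'_v\qquad\text{and}\qquad y_j(E_v)\le2^{|B_v|+1}h_v .
\]

Let $k=|B_v|$.
The first bound is trivial if $k=0$.
Otherwise apply Lemma~\ref{lem:cover}.
By transitivity each $i(u_s)$ can report $j$, so the second bound for the nodes $u_s$ gives
\[
y_j(B_v)\le r\,2^{k-r+1}h'_v\le2^kh'_v .
\]
For the second bound, write $i=i(v)$.
Ordinal truthfulness gives $y_j(U_v)\le y_i(U_v)$, and $U_v\subseteq B_v\cup F_v$.
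Using the first bound for both $j$ and $i$, we get
\[
y_j(E_v)\le y_j(B_v)+y_i(B_v)+y_i(F_v)\le2^{k+1}h_v .
\]
The root forbids nothing and the tree is infeasible, so $B_{\mathrm{root}}=\Out$.
The first bound now gives $1\le2^m\tau$.

For the lower bound, let $k=\mu(m-1)$ and fix an outcome $z$.
Take $N\ge k$ shared types with preference $P_z$, forbidden set $\{z\}$ and weight $1$.
For each $k$-element subset of them, attach the leaves of a copy of $T_{\{z\}}$ bijectively to that subset.
By Lemma~\ref{lem:glue}, $\OPT=N-k+1$.

Define $y$ as follows.
Each shared type receives $z$ with probability $1/k$, and its second choice otherwise.
In each tree, release a uniformly random leaf, and give the non-leaf nodes their outcomes under a mechanism showing feasibility.
This mechanism stays truthful if the released leaf receives $z$ and every other leaf receives its second choice.
The leaves then have the same marginal distributions as the shared types.
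So on each tree, $y$ consists of the marginals of a lottery over truthful mechanisms.
Every pair of distinct types in $R$ lies within one tree, so $y$ is ordinally truthful.
Its cost is $N/k$, and $\OPT/c(y)\to k$ as $N\to\infty$.
\end{proof}

\end{document}
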